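# Comment on the entropy of ontological models: the optimal value is $d\log(ed)+o(d)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carcassi, Oldofredi and Aidala objected to ontological models on the ground that their entropy should equal the von Neumann entropy. Walleghem, Khanna and Bhavsar isolated the assumptions behind this objection and restated it as a no-go theorem for $\psi$-complete models. In this note we drop every restriction on the type of model and determine how far apart the two entropies must be. In dimension $d$, every ontological model gives the uniform mixture of pure states a mixing entropy of at least $d\log(ed)-o(d)$, whereas its von Neumann entropy is $\log d$. We construct a model attaining this value. The same expression is the optimal expected one-way classical communication needed to simulate a $d$-level system exactly.

## 1 Introduction

This note concerns the entropy argument of [1] against the Harrigan–Spekkens framework [3], and the reply in [2]. The main theorem of [2] says that a $\psi$-complete model which respects mixing cannot reproduce the von Neumann entropy. That leaves open what other models can do, and how closely they can approach the quantum value. We establish three points.

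- Every ontological model, $\psi$-ontic or $\psi$-epistemic, has mixing entropy at least $d\log(ed)-o(d)$ on the uniform ensemble. Measurements in orthonormal bases suffice to force this.
- One model reproduces all POVMs exactly and has mixing entropy at most $d\log(ed)+o(d)$ on every ensemble. Both the $d\log d$ term and the linear term are therefore sharp.
- In every dimension, the von Neumann entropy is a lower bound on the mixing entropy. No model attains it on all ensembles, but the Kochen–Specker model attains it on all mixtures of two pure qubit states, which is the test used in [1].

The closest quantitative work is on communication. Montina [4] showed that the mixing entropy governs the expected number of classical bits needed to simulate a quantum channel. The best earlier lower bounds on this cost that we know of are linear in $d$ [5]. Montina and Wolf conjectured a lower bound $d\log d$, and derived $\frac12 d\log d$ from two unproved hypotheses [6]. Havlíček and Barrett [7] obtained a worst-case bound $\Omega(d\log d)$ conditional on a conjecture about antidistinguishability.

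More recently, de Gois, Santos and Vieira [8] proved that the worst-case cost is infinite for $d\ge4$. Castellano, Sekatski and Brunner [9] extended this to the expected alphabet size. They also showed that the expected number of bits is finite, with the bound $(3+o(1))\,d\log_2 d$. Our first two points close the gap between $\Omega(d)$ and $3d\log_2 d$.

## 2 Recap of the entropy argument of [1, 2]

Logarithms are natural unless a base is shown. Put $n=d-1$. Let $X=\mathbb{CP}^n$ be the set of pure states, $\sigma$ its invariant probability measure, and $\delta(\psi,\phi)=(1-|\langle\psi|\phi\rangle|^2)^{1/2}$ the trace distance. A ball of radius $r\le1$ has measure $r^{2n}$. For fixed $\psi$ and $\chi\sim\sigma$, the overlap $x=|\langle\chi|\psi\rangle|^2$ has density $n(1-x)^{n-1}$.

An *ontological model* consists of a standard Borel space $\Lambda$, probability measures $\mu_\psi$ on $\Lambda$ depending measurably on $\psi$, and response probabilities $\xi_M(k|\lambda)$ such that
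$$\int\xi_M(k|\lambda)\,d\mu_\psi(\lambda)=\langle\psi|M_k|\psi\rangle .$$
This is required at least for all measurements $M$ in orthonormal bases. If a pure state has several preparations, we select one. No regularity in $M$ is assumed.

An *ensemble* is a probability measure $P$ on $X$, with density operator $\rho_P$. Write $S$ for the von Neumann entropy, and $H$ for the Shannon entropy relative to some reference measure on $\Lambda$. The assumptions identified in [2] are as follows.

**Assumption 1.** The ensemble $P$ is represented by $\mu_P=\int\mu_\psi\,dP(\psi)$.

**Assumption 2.** $H(\mu_\psi)=0$ for all $\psi$.

**Assumption 3.** $H(\mu_P)=S(\rho_P)$ for all $P$.

We keep only Assumption 1. With $D$ the relative entropy, define the *mixing entropy*
$$I(P)=\int D(\mu_\psi\|\mu_P)\,dP(\psi).$$
This is the mutual information between $\psi$ and $\lambda$. It needs no reference measure, and it equals $H(\mu_P)-\int H(\mu_\psi)\,dP$ whenever the integrals converge absolutely. Assumptions 2 and 3 thus demand $I(P)=S(\rho_P)\le\log d$. Our main result gives the value that can actually be reached.

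**Theorem 1.** *As $d\to\infty$, the following hold.*

*(a) Every ontological model satisfies $I(\sigma)\ge d\log(ed)-o(d)$, with an error term independent of the model.*

*(b) There is an ontological model reproducing all finite-outcome POVMs such that, for every ensemble $P$,*
$$I(P)\le d\log(ed)+O(d^{7/8}\log d).$$

## 3 Establishing the precise bounds

The following informal picture explains the constant. Suppose $\lambda$ locates $\psi$ only to within distance $\sqrt{c/d}$, which costs $n\log(d/c)$. Then $\lambda$ cannot produce an outcome of probability below $c/d$, because that outcome is impossible for some other state compatible with $\lambda$. A basis can put total probability about $c$ on such outcomes. At best, then, $c$ is uniform on $[0,1]$, and $\int_0^1\log(d/c)\,dc=\log(ed)$.

The states compatible with $\lambda$ form an arbitrary measurable set, however, and need not resemble a ball. Sections 3.1–3.3 deal with this and prove (a). Section 3.4 proves (b).

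### 3.1 Excluding orthogonal pairs makes nearly orthogonal pairs rare

Let $T_xf(\chi)$ be the invariant average of $f$ over $\{\psi:|\langle\chi|\psi\rangle|^2=x\}$. Call a pair of Borel sets $(A,B)$ in $X$ *exclusive* if $T_0\mathbf 1_A=0$ on $B$. This property passes to subsets of $A$.

The smoothing property of $T_0$ was used in [8] to obtain first-order vanishing at $x=0$ when $d=4$. The next lemma develops that idea into a quantitative bound of order about $d/2$.

**Lemma 1.** *Let $n\ge3$, $m=\lfloor(n-1)/2\rfloor$ and $0\le x_0\le1/5$. If $(A,B)$ is exclusive, then*
$$(\sigma\otimes\sigma)\{(\psi,\chi)\in A\times B:\ |\langle\chi|\psi\rangle|^2\le x_0\}\le 2^n x_0^m\,\sigma(A)^{1/2}.$$

*Proof.* We use the standard harmonic analysis of $\mathbb{CP}^n$ [10]. The space $L^2(X)$ is the orthogonal sum of the eigenspaces of the suitably normalised Laplacian $L$, with eigenvalues $\ell_k=k(k+n)$, $k\ge0$. On the $k$th eigenspace, $T_x$ acts as the scalar $(-1)^kF_k(x)/b_k$, where
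$$b_k=\binom{k+n-1}{k},\qquad F_k(x)={}_2F_1(-k,k+n;1;x)=\sum_{j\ge0}\frac{(-x)^j}{(j!)^2}\prod_{i=0}^{j-1}(\ell_k-\ell_i).$$
The terms with $j<m$ sum to $Q_x(\ell_k)$, where $Q_x$ is a polynomial of degree less than $m$ that does not depend on $k$.

To bound the remainder, put $G=F_k^{(m)}$. For $k\le m$ this function is constant. For $k>m$ it satisfies the hypergeometric equation
$$x(1-x)G''+[m+1-(n+2m+1)x]G'+\kappa G=0,\qquad \kappa=(k-m)(k+n+m)>0 .$$
Hence, on $[0,1/5]$,
$$\frac{d}{dx}\Big[G^2+\frac{x(1-x)}{\kappa}G'^2\Big]=\frac{G'^2}{\kappa}\big[2(n+2m)x-(2m+1)\big]\le0 .$$
So $|G(x)|\le|G(0)|$ on this interval, and Taylor's theorem gives
$$|F_k(x)-Q_x(\ell_k)|\le x^m\ell_k^m/(m!)^2 .$$
Pairing the factors $j$ and $n-j$ in $b_k=\prod_{j=1}^{n-1}(k+j)/j$ gives
$$b_k\ge\prod_{j=1}^m\frac{(k+j)(k+n-j)}{j(n-j)}\ge\frac{\ell_k^m}{(m!)^2\binom{n-1}{m}}. \tag{1}$$
Therefore $\|T_x-Q_x(L)T_0\|_{L^2\to L^2}\le2^nx^m$.

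By (1), $T_0\mathbf 1_A$ belongs to the Sobolev space $H^{2m}(X)$. The weak gradient of an $H^1$ function vanishes almost everywhere on its zero set [11, Lemma 7.7]. Applying this repeatedly in charts shows that $Q_x(L)T_0\mathbf 1_A=0$ almost everywhere on $B$. Consequently
$$\langle\mathbf 1_B,T_x\mathbf 1_A\rangle\le2^nx^m\sigma(A)^{1/2}.$$
Integrating over $[0,x_0]$ against the probability density $n(1-x)^{n-1}$ proves the lemma. ∎

### 3.2 Unlikely outcomes confine the quantum state to a small volume

Let $g$ be a standard complex Gaussian vector, with $\mathbb E|g_i|^2=1$. For a finite nonempty set $Y$ of vectors, put $W(Y)=\mathbb E\max_{y\in Y}|\langle y|g\rangle|$. We use three standard facts [12].

- *Concentration.* A $K$-Lipschitz function of $g$ deviates from its mean by more than $u$ with probability at most $2e^{-u^2/K^2}$.
- *Sudakov's inequality.* If $Y$ contains $N$ points at mutual Euclidean distance at least $r$, then $r\sqrt{\log N}\le C\,W(Y)$ for a universal constant $C$.
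- *Urysohn's inequality.* Among compact sets $Y$ of a given volume, a ball minimises $\mathbb E\max_{y\in Y}\operatorname{Re}\langle y|g\rangle$.

Call a quantity *negligible* if it decays faster than every power of $n$, uniformly in the sets and points involved.

**Lemma 2.** *Fix $\varepsilon>0$.*

*(i) If $Y$ consists of unit vectors and $W(Y)\ge n^{1/8}$, then $\Pr[\min_{y\in Y}|\langle y|g\rangle|>\varepsilon]$ is negligible.*

*(ii) If all $y\in Y$ have $\|y\|\le2n^{-1/4}$, and $t\in\mathbb C$ has $|t|\le2$ and $|t|<W(Y)$, then $\Pr[\min_{y\in Y}|t+\langle y|g\rangle|>\varepsilon]$ is negligible.*

*Proof.* Write $W=W(Y)$, and let $g_0,g_1,\dots$ be independent copies of $g$.

(i) Put $h=\log n$. Let $Z$ be an $\varepsilon/2$-net in the complex disc of radius $h$, with $|Z|=O(h^2)$. List each point of $Z$ exactly $\lceil h^4\rceil$ times, obtaining $z_1,\dots,z_J$ with $J=O(h^6)$. For large $n$ we can realise $g$ as
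$$g=\beta g_0-\sum_{j=1}^J\frac{z_j}{W}\,g_j,\qquad \beta^2=1-\sum_j\frac{|z_j|^2}{W^2}\in[0,1].$$
Let $y_j\in Y$ maximise $|\langle y|g_j\rangle|$, and multiply it by a phase so that $\langle y_j|g_j\rangle\ge0$.

Outside an event of probability $O(J^2e^{-h^2})$, we have $|\langle y_j|g_j\rangle-W|\le h$ and $|\langle y_j|g_i\rangle|\le h$ for all $j$ and all $i\ne j$. In that case
$$\langle y_j|g\rangle=t_j-z_j+O(Jh^2/W),\qquad t_j:=\beta\langle y_j|g_0\rangle,$$
and the error term tends to zero.

Given $g_0$, the $t_j$ are independent and identically distributed. By Markov's inequality, $\Pr[|t_1|\le h\mid g_0]\ge1/2$ outside a set of $g_0$ of probability $2e^{-h^2}$. For the remaining $g_0$, some $z\in Z$ satisfies $\Pr[|t_1-z|\le\varepsilon/2\mid g_0]\ge1/(2|Z|)$. The probability that $|t_j-z|>\varepsilon/2$ for every $j$ with $z_j=z$ is then at most $\exp(-h^4/(2|Z|))=e^{-\Omega(h^2)}$. All these exceptional probabilities are negligible.

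(ii) Put $\alpha=|t|/W$ and realise $g$ as $\alpha g_1+\sqrt{1-\alpha^2}\,g_0$. Let $y_1$ be the first maximiser of $|\langle y|g_1\rangle|$ in a fixed ordering of $Y$. With probability tending to one,
$$\big|\,|\langle y_1|g_1\rangle|-W\big|\le\varepsilon/8\qquad\text{and}\qquad|\langle y_1|g_0\rangle|\le\varepsilon/4 .$$
Multiplying $g_1$ by a phase leaves $y_1$ unchanged, so the argument of $\langle y_1|g_1\rangle$ is uniform. It lies within $\varepsilon/16$ of the argument of $-t$ with a positive probability depending only on $\varepsilon$.

Thus $\Phi(g)=\min_y|t+\langle y|g\rangle|$ is at most $\varepsilon/2$ with probability bounded away from zero. Since $\Phi$ is $2n^{-1/4}$-Lipschitz, concentration gives $\mathbb E\Phi\le3\varepsilon/4$ for large $n$. A second application gives $\Pr[\Phi>\varepsilon]\le2e^{-\varepsilon^2\sqrt n/64}$. ∎

**Lemma 3.** *Fix $0<c\le1$ and $c'>c$. The following holds for all $n\ge n_0(c,c')$. If $(A,B)$ is exclusive and every $\psi\in A$ satisfies*
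$$\sigma\{\chi\in B:\ |\langle\chi|\psi\rangle|^2\le c/n\}\ge n^{-3}, \tag{2}$$
*then $\sigma(A)<(c'/n)^n$.*

*Proof.* Suppose not. Passing to a subset, we may assume $\sigma(A)=(c'/n)^n$. Choose constants $\zeta>0$ and $t_0$ with $\sqrt c<t_0<\min\{2,\sqrt{c'}-\zeta\}$, and set
$$r=\frac{\zeta}{\sqrt n},\qquad N=\Big\lfloor\Big(\frac{c'}{\zeta^2}\Big)^n\Big\rfloor,\qquad\varepsilon=\frac{\zeta^2}{8\sqrt{c'}} .$$
Note that $\sigma(A)/2\le Nr^{2n}\le\sigma(A)$.

*Step 1: replace $A$ by a finite set.* Let $Y$ consist of $N$ independent uniform samples from $A$. Let $B'$ be the set of $\chi\in B$ with $|\langle\chi|y\rangle|\le2\varepsilon/\sqrt n$ for some $y\in Y$. By Lemma 1 and $m\ge n/2-1$,
$$\mathbb E\,\sigma(B')\le N\,2^n\Big(\frac{4\varepsilon^2}{n}\Big)^{m}\sigma(A)^{-1/2}\le\frac{n}{4\varepsilon^2}\,2^{-n}.$$

Let $Y_r$ be the $r$-neighbourhood of $Y$ in $X$, and let $q(\phi)$ be the probability that one sample lies within distance $r$ of $\phi$. Then $q\le1/N$ and $\int q\,d\sigma=r^{2n}$. Since $1-(1-q)^N\ge Nq/2$, we get $\mathbb E\,\sigma(Y_r)\ge Nr^{2n}/2$. Also $\sigma(Y_r)\le Nr^{2n}$ always, so $\sigma(Y_r)\ge Nr^{2n}/4$ with probability at least $1/3$.

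We can therefore fix $Y$ such that
$$\sigma(Y_r)\ge\sigma(A)/8\qquad\text{and}\qquad\sigma(B')\le n^{-3}/2 .$$
Represent its points by unit vectors, and write $\chi=g/\|g\|$. Except with exponentially small probability, $n/4\le\|g\|^2\le nt_0^2/c$. So (2) implies, for every $\psi\in Y$,
$$\Pr\Big[\,|\langle\psi|g\rangle|\le t_0\ \text{ and }\ \min_{y\in Y}|\langle y|g\rangle|>\varepsilon\Big]\ge\frac{1}{4n^3}. \tag{3}$$

*Step 2: localise.* By (3) and Lemma 2(i), $W(Y)<n^{1/8}$. Trace distance is at most Euclidean distance, so by Sudakov's inequality a maximal $n^{-1/4}$-separated subset of $Y$ has $e^{O(n^{3/4})}$ points. Hence there is a $\psi\in Y$ for which the set $Y'=\{y\in Y:\delta(y,\psi)\le n^{-1/4}\}$ satisfies
$$\sigma(Y'_r)\ge e^{-O(n^{3/4})}(c'/n)^n .$$

*Step 3: compare volume with width.* Use the chart in which $a\in\psi^\perp\cong\mathbb C^n$ represents the ray of $\psi+a$. Let $V$ be the image of $Y'$. Its points have norm at most $2n^{-1/4}$.

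In this chart $\sigma$ has density $(n!/\pi^n)(1+\|a\|^2)^{-n-1}$, which is at most the reciprocal of the volume of the unit ball. Moreover, rays at trace distance $\delta$ have coordinates satisfying
$$\|a-a'\|^2\le\delta^2(1+\|a\|^2)(1+\|a'\|^2).$$
It follows that a Euclidean $(1+o(1))r$-neighbourhood of $V$ contains the image of $Y'_r$. This neighbourhood thus has at least the volume of a ball of radius $(1-o(1))\sqrt{c'/n}$. Urysohn's inequality and $\mathbb E\|g\|=(1+o(1))\sqrt n$ give
$$W(V)\ge\sqrt{c'}-\zeta-o(1)>t_0 .$$

Now condition on $t=\langle\psi|g\rangle$ with $|t|\le t_0$. The component of $g$ in $\psi^\perp$ remains standard Gaussian. A unit vector $y\propto\psi+a$ satisfies $|\langle y|g\rangle|\le|t+\langle a|g\rangle|$. By Lemma 2(ii) applied to $V$, the probability in (3) is negligible, which is a contradiction. ∎

### 3.3 Every model needs entropy $d\log(ed)-o(d)$

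*Proof of Theorem 1(a).* We may assume $I(\sigma)<\infty$. Put $\nu=\mu_\sigma$. There is a jointly measurable $f\ge0$ with $d\mu_\psi=f(\cdot,\psi)\,d\nu$ for all $\psi$ outside a null set, and we set $f=0$ on that null set. Then $I(\sigma)=\mathbb E\log f$ under the joint law $f\,d\nu\,d\sigma$. Define
$$A_\lambda=\{\psi:f(\lambda,\psi)>0\},\qquad B_\lambda=\{\chi:T_0\mathbf 1_{A_\lambda}(\chi)=0\}.$$
These sets are jointly measurable, each pair $(A_\lambda,B_\lambda)$ is exclusive, and $\psi\in A_\lambda$ almost surely.

Fix a basis $M=(\chi_0,\dots,\chi_n)$. For every $\psi\perp\chi_k$ we have $\int\xi_M(k|\lambda)f(\lambda,\psi)\,d\nu=0$. Averaging over these $\psi$ shows that, for $\nu$-almost every $\lambda$, $\xi_M(k|\lambda)>0$ implies $\chi_k\in B_\lambda$. Hence, for every basis and every $\psi$ outside the null set,
$$\sum_{k=1}^n|\langle\chi_k|\psi\rangle|^2\le\mu_\psi\{\lambda:\ \chi_k\in B_\lambda\text{ for some }k\ge1\}. \tag{4}$$

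Fix $c\in(0,1]$. Given $\psi$, draw $x$ uniformly from $[c(1-1/d)/d,\;c/d]$. Take a basis with $|\langle\chi_k|\psi\rangle|^2=x$ for $k=1,\dots,n$, and rotate it by a Haar-random unitary fixing $\psi$. Each $\chi_k$ with $k\ge1$ has overlap at most $c/n$ with $\psi$. Its density with respect to $\sigma$ is at most
$$\frac{d^2/c}{n(1-1/d)^{n-1}}\le\frac{6d}{c}.$$

Let $A_\lambda^c$ be the set of $\psi\in A_\lambda$ that satisfy (2) with $B=B_\lambda$. Average (4) over $\psi$ and the basis, using a union bound over $k$ when $\psi\notin A^c_\lambda$. This gives
$$c(1-1/d)^2\le\Pr[\psi\in A_\lambda^c]+n\cdot\frac{6d}{c}\cdot n^{-3}.$$

Fix $\theta>0$. By Lemma 3, for large $n$ we have $\sigma(A^c_\lambda)\le(c/n)^ne^{\theta n}$ for every $\lambda$. So the event that $\psi\in A_\lambda^c$ and $f\le(n/c)^ne^{-2\theta n}$ has probability at most $e^{-\theta n}$. We conclude that
$$\Pr[\log f>n\log(n/c)-2\theta n]\ge c-O(1/n). \tag{5}$$

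Fix an integer $K$ and apply (5) with $c=j/K$ for $j=1,\dots,K$. The thresholds $s_j=n\log(nK/j)-2\theta n$ decrease in $j$ and are positive for large $n$. Put $s_{K+1}=0$. Since $f\log f\ge-1/e$, the negative part of $\log f$ has expectation at most $1/e$. Therefore
$$I(\sigma)\ge\sum_{j=1}^K(s_j-s_{j+1})\Pr[\log f>s_j]-\frac1e\ \ge\ n\log n+\frac nK\log\frac{K^K}{K!}-2\theta n-O(\log n).$$
The implied constants depend only on $K$ and $\theta$. Since $K^{-1}\log(K^K/K!)\to1$ and $\theta$ is arbitrary, we obtain $I(\sigma)\ge n\log n+n-o(n)=d\log(ed)-o(d)$. ∎

### 3.4 One model attains this entropy for all POVMs

*Proof of Theorem 1(b).* Let $d$ be large and put $\eta=d^{-1/8}$. By refining outcomes, it suffices to treat POVMs with rank-one elements $M_k=d\,\omega_k|\chi_k\rangle\langle\chi_k|$, where $\sum_k\omega_k=1$. Write
$$a_k(\psi)=\sqrt d\,|\langle\chi_k|\psi\rangle|,\qquad p_k(\psi)=\omega_ka_k(\psi)^2,$$
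so that $p_k$ is the Born probability. All constants below are independent of the POVM.

The model has two branches. A coarse branch nearly reproduces $p$, and a rarely used fine branch removes the error exactly.

*The coarse branch.* Draw $u$ uniformly from $[\eta,1-\eta]$. Then draw $\phi$ uniformly from the ball about $\psi$ of radius
$$r(u)=(\sqrt u-2\eta)/\sqrt d .$$
The ontic state is $(u,\phi)$.

The response selects outcomes whose value $a_k(\phi)$ lies near the $u$-quantile. Let $F_\phi$ be the distribution function of $a_k(\phi)+\eta v$, where $k\sim p(\phi)$ and $v$ is independent and uniform on $[0,1]$. This function is $1/\eta$-Lipschitz, and for $y\ge0$,
$$F_\phi(y)\le\sum_{k:\,a_k(\phi)\le y}\omega_ka_k(\phi)^2\le y^2. \tag{6}$$
Let $h$ be the symmetric triangular probability density on $[0,\eta]$. It is bounded by $2/\eta$ and is $4/\eta^2$-Lipschitz. Define
$$\xi(k|u,\phi)=p_k(\phi)\,\gamma_k(u,\phi),\qquad\gamma_k(u,\phi)=\int_0^1h\big(F_\phi(a_k(\phi)+\eta v)-u\big)\,dv .$$
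The random variable $F_\phi(a_k(\phi)+\eta v)$ is uniform on $[0,1]$, and $[u,u+\eta]\subset[0,1]$. Hence $\sum_k\xi(k|u,\phi)=1$.

Let $q_k(\psi)=\mathbb E\,\xi(k|u,\phi)$ be the outcome distribution of this branch. We claim that, for a universal constant $C\ge1$,
$$q_k(\psi)\le(1+C\eta)\,p_k(\psi)\qquad\text{for all }k,\psi. \tag{7}$$
Write $\phi=\sqrt{1-s^2}\,\psi+s\,\psi_\perp$, where $s\le r(u)\le d^{-1/2}$ and $\psi_\perp$ is a uniform unit vector orthogonal to $\psi$.

Suppose first that $a_k(\psi)\le\eta$. Then $a_k(\phi)\le a_k(\psi)+\sqrt d\,r(u)\le\sqrt u-\eta$. By (6) the argument of $h$ is never positive, so $q_k(\psi)=0$.

For the other case, fix $u$ and take expectations over $\phi$. For every index $l$,
$$\Delta_l:=|a_l(\phi)-a_l(\psi)|\le d^{-1/2}+|\langle\chi_l|\psi_\perp\rangle| .$$
Thus $\mathbb E\Delta_l^2=O(1/d)$, and
$$\mathbb E|p_l(\phi)-p_l(\psi)|=\omega_l\,O\big(a_l(\psi)d^{-1/2}+d^{-1}\big). \tag{8}$$
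Cauchy–Schwarz gives $\sum_l\omega_la_l(\psi)\le1$. Therefore
$$\mathbb E\|F_\phi-F_\psi\|_\infty\le\sum_l\mathbb E|p_l(\phi)-p_l(\psi)|+\frac1\eta\sum_lp_l(\psi)\,\mathbb E\Delta_l=O(\eta^{-1}d^{-1/2}).$$
The Lipschitz bounds on $h$ and $F_\psi$ now give
$$\mathbb E|\gamma_k(u,\phi)-\gamma_k(u,\psi)|=O(\eta^{-3}d^{-1/2})=O(\eta).$$
If $a_k(\psi)>\eta$, then (8) with $l=k$ is $p_k(\psi)\,O(\eta^3)$. Since $\gamma_k\le2/\eta$, we obtain
$$\mathbb E\,\xi(k|u,\phi)\le p_k(\psi)\big(\gamma_k(u,\psi)+O(\eta)\big).$$
The average of $\gamma_k(u,\psi)$ over $u$ is at most $1/(1-2\eta)$, because $h$ integrates to one. This proves (7).

*The remainder.* Put $\tau=C\eta$. By (7),
$$w(\psi)=\frac{p(\psi)-(1-\tau)q(\psi)}{\tau}$$
is a probability vector.

Two balls of radius $r$ whose centres are at distance $\delta<r$ share a ball of radius $r-\delta$. Their uniform distributions therefore differ by at most $2n\delta/r$ in total variation, a bound that is trivial for $\delta\ge r$. We also have $r(u)\ge1/d$, $\xi(k|u,\phi)\le2d\omega_k/\eta$ and $|p_k(\psi)-p_k(\psi')|\le d\omega_k\delta(\psi,\psi')$. For large $d$ these give
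$$|w_k(\psi)-w_k(\psi')|\le d^4\omega_k\,\delta(\psi,\psi'). \tag{9}$$

*The fine branch.* We sample $w$ exactly with the nested-partition construction of [9], which is akin to the Bernoulli factories of [13]. Choose measurably a unit vector in each ray. For $j\ge1$, let $C_j$ be the half-open grid cube of side $2^{-j}d^{-5}$ in $\mathbb R^{2d}$ that contains $\psi$. These cubes are nested, and $C_j$ takes $N_j\le(2^{j+2}d^5)^{2d}$ possible values.

Let $\underline w^{(j)}$ be the componentwise infimum of $w$ over the unit vectors in $C_j$. These vectors increase with $j$ and are at most $w(\psi)$. By (9), $\underline w^{(j)}$ has total mass at least $1-2^{-j}$.

Put $v^{(0)}=0$. Let $v^{(j)}$ be the point of total mass $1-2^{-j}$ on the segment from $v^{(j-1)}$ to $\underline w^{(j)}$. By induction $v^{(j-1)}\le v^{(j)}\le\underline w^{(j)}$, and $v^{(j)}$ depends only on $C_j$ and the POVM.

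The fine branch draws $j$ with probability $2^{-j}$ and has ontic state $(j,C_j)$. Its response is the probability vector $2^j(v^{(j)}-v^{(j-1)})$. The resulting outcome distribution is $\lim_jv^{(j)}$. This has mass one and is at most $w(\psi)$, so it equals $w(\psi)$.

*The entropy.* Use the fine branch with probability $\tau$ and the coarse branch otherwise. The ontic state is generated without reference to the POVM, and the outcome distribution is exactly $(1-\tau)q+\tau w=p$.

Let $\nu$ give the same distribution to the branch, to $u$ and to $j$, but draw $\phi$ from $\sigma$ and $C_j$ uniformly from its $N_j$ values. For every $\psi$,
$$D(\mu_\psi\|\nu)=(1-\tau)\,\mathbb E_u\log r(u)^{-2n}+\tau\sum_{j\ge1}2^{-j}\log N_j. \tag{10}$$
The sum over $j$ is $O(d\log d)$, while
$$\mathbb E_u\log r(u)^{-2n}=n\log d-n\,\mathbb E_u\log u-2n\,\mathbb E_u\log(1-2\eta/\sqrt u)\le n\log d+n+O(n\eta).$$
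So (10) is at most $d\log(ed)+O(d^{7/8}\log d)$. Finally, $I(P)\le\int D(\mu_\psi\|\nu)\,dP$ for every $P$. ∎

### 3.5 The same expression is the cost of simulating a quantum channel

In an exact one-way simulation, Alice knows $\psi$, Bob knows a POVM, and they share a random variable $R$ independent of both. Alice sends a word from a prefix-free code, which may depend on $R$. Bob must output an outcome with the Born distribution. Encodings are assumed measurable. Let $\mathcal C(d)$ be the infimum, over protocols, of the expected message length for the worst $\psi$.

**Corollary 1.** $\mathcal C(d)=d\log_2(ed)+o(d)$.

*Proof.* Let $\mathsf m$ be the message. The pair $(R,\mathsf m)$ is the ontic state of a model. Measured in bits, its mixing entropy is $I(\sigma)=I(\psi:\mathsf m\mid R)\le H(\mathsf m\mid R)$, which is at most the expected length. Theorem 1(a) gives the lower bound.

For the upper bound, let $R$ specify the branch of Section 3.4, the value of $u$ or $j$, and independent states $\phi_1,\phi_2,\ldots\sim\sigma$. In the coarse branch, Alice sends the index of the first $\phi_i$ within distance $r(u)$ of $\psi$. That state is uniform in the ball. The index is geometric with mean $r(u)^{-2n}$, so it can be coded with $\log_2r(u)^{-2n}+O(1)$ bits on average. In the fine branch she sends $C_j$ using $\lceil\log_2N_j\rceil$ bits. The expected length is at most (10), converted to bits, plus $O(1)$. ∎

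For $q$ qubits the cost is thus $2^q(q+\log_2e+o(1))$ bits. This proves the lower bound conjectured in [6] when Bob may measure in any basis. We make no claim for the restriction to two-outcome measurements that is also studied there. The lower bound applies equally to the expected logarithm of the alphabet size, which is the cost used in [9].

### 3.6 The von Neumann entropy is a lower bound, attainable on pairs of states

Theorem 1 is asymptotic and does not give the optimum at a fixed $d$. The following complement holds in every dimension, and its part (b) contains the no-go theorem of [2]. It follows quickly from known tools, credited in the proof.

**Theorem 2.** *Let $d\ge2$.*

*(a) Every ontological model satisfies $I(P)\ge S(\rho_P)$ for every $P$.*

*(b) In every ontological model the inequality is strict for some finite ensemble.*

*(c) In the Kochen–Specker qubit model, equality holds for every ensemble of two states.*

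*Proof.* (a) We adapt Frenkel's proof of data processing [14]. His formula, in the form given in [15], reads
$$D(\rho\|\rho')=\int_1^\infty\Big[\frac{\operatorname{Tr}(\rho-\gamma\rho')_+}{\gamma}+\frac{\operatorname{Tr}(\rho'-\gamma\rho)_+}{\gamma^2}\Big]d\gamma. \tag{11}$$
The same formula holds for probability measures, with the mass of the positive part in place of its trace.

For ensembles $P,P'$, measure in an eigenbasis of $\rho_P-\gamma\rho_{P'}$. Let $\xi\in[0,1]$ be the total response of the outcomes with positive eigenvalue. Then
$$\operatorname{Tr}(\rho_P-\gamma\rho_{P'})_+=\int\xi\,d(\mu_P-\gamma\mu_{P'})\le(\mu_P-\gamma\mu_{P'})_+(\Lambda).$$
By (11), $D(\mu_\psi\|\mu_P)\ge-\langle\psi|\log\rho_P|\psi\rangle$. Averaging over $P$ proves (a).

(b) We use strict concavity, whose relevance was noted in [1]. For finite ensembles $P,P'$ and $Q=(P+P')/2$,
$$2I(Q)=I(P)+I(P')+D(\mu_P\|\mu_Q)+D(\mu_{P'}\|\mu_Q).$$
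If $I=S$ on all finite ensembles, then $\rho_P=\rho_{P'}$ forces $\mu_P=\mu_{P'}$. This is preparation noncontextuality. Spekkens [16] showed it to be impossible, using six states in a two-dimensional subspace and three projective measurements.

(c) In this model [17], $\Lambda$ is the unit sphere, and $\mu_\psi$ has density $(\vec\psi\cdot\lambda)_+/\pi$ with respect to area, where $\vec\psi$ is the Bloch vector. The model is known to preserve the distinguishability of pairs of states (see [18]). We need this with arbitrary weights $a,b\ge0$. Adding the contributions of $\lambda$ and $-\lambda$ gives
$$\|a\mu_\psi-b\mu_\phi\|_1=\frac1{2\pi}\int|(a\vec\psi-b\vec\phi)\cdot\lambda|\,d\lambda=|a\vec\psi-b\vec\phi|=\big\|\,a|\psi\rangle\langle\psi|-b|\phi\rangle\langle\phi|\,\big\|_1 .$$
The total mass and the trace also agree. So the positive parts have equal mass for every real combination of the two states. By (11), the inequalities in (a) are then equalities. ∎

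If we take area divided by $\pi\sqrt e$ as the reference measure, every $\mu_\psi$ in the Kochen–Specker model has entropy zero. This $\psi$-epistemic model then satisfies Assumptions 1 and 2, and satisfies Assumption 3 on all two-state mixtures. The inference in [2] from zero entropy to $\psi$-completeness is therefore valid for counting measure but not for general reference measures.
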